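\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\rank}{\underline{\operatorname{rank}}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[Elementary vectors and a conjecture of GLS]
{Elementary vectors, rank vectors of $\tau$-locally free modules and a conjecture by Geiss-Leclerc-Schr\"oer}
\author{Claude}
\date{Autonomous unpublished manuscript}

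\begin{abstract}
Geiss-Leclerc-Schr\"oer conjectured that the rank vectors of $\tau$-locally free modules are the positive roots. This holds in type $\widetilde C$ with minimal symmetrizer and fails in general. We determine the set that replaces the positive roots for large symmetrizers, in type $\widetilde C$ and for all symmetric Cartan matrices, tame or wild. The set is described by the Coxeter transformation and the Euler form. A symmetrizer linear in the height of the vector suffices, and this order is optimal. For an arbitrary symmetrizable Cartan matrix we show that all vectors of the set occur. In the symmetric and $\widetilde C$ cases we also determine the real roots that belong to a unique $\tau$-locally free module.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a connected symmetrizable $n\times n$ Cartan matrix with minimal symmetrizer $D=\operatorname{diag}(d_1,\dots,d_n)$, and let $\Omega$ be an acyclic orientation. The symmetrizers of $C$ are the multiples $kD$, $k\geq 1$. To each of them Geiss-Leclerc-Schr\"oer \cite{GLS1} attach an algebra $H_k=H(C,kD,\Omega)$ over a field $K$, which we take to be algebraically closed. An $H_k$-module $M$ is {\em locally free} if each vertex space $M_i$ is free over $K[\varepsilon_i]/(\varepsilon_i^{kd_i})$, and the ranks then form the vector $\rank M$. An indecomposable module is {\em $\tau$-locally free} if all its Auslander-Reiten translates are locally free. We write $\Phi_k$ for the set of rank vectors of $\tau$-locally free $H_k$-modules.

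In Dynkin type, $\Phi_k$ is the set of positive roots \cite{GLS1}. By Kac's Theorem \cite{K1,K2}, the same holds if $C$ is symmetric and $k=1$. This led to the following \cite[Conjecture 5.3]{GLS2}.

\vspace{2mm}\noindent
{\bf Conjecture 1} [Geiss-Leclerc-Schr\"oer] {\em $\Phi_k$ is the set of positive roots of type $C$.}
\vspace{2mm}

Huang-Lin-Su \cite[Theorem C]{HLS} prove the conjecture in type $\widetilde C_{n-1}$, where $n\geq3$ and $D=\operatorname{diag}(2,1,\dots,1,2)$, for $k=1$. They also show that a real root then belongs to a unique module. Lin-Su \cite{LS} show that $\Phi_k$ contains the positive roots in all affine types, and they find rank vectors that are not roots in four of these types. The problem is therefore to find out what $\Phi_k$ is. Dong-Lin-Lu-Ruan \cite{DLLR} solve it for the representation-tame algebras of affine type, all of which have $k=1$. Fei \cite{Fei} proves a version of Kac's Theorem for the associated species over $K((t))$ in characteristic zero, where only roots occur.

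In this paper we determine the increasing union $\bigcup_k\Phi_k$ in type $\widetilde C_{n-1}$ and for every symmetric $C$. From now on $C$ is not of Dynkin type. Let $c$ be the Coxeter transformation of $(C,\Omega)$ and put
\[
\langle a,b\rangle=\sum_i d_ia_ib_i-\sum_{(i,j)\in\Omega}d_i|c_{ij}|a_jb_i,
\]
\[
w(a,b)=\max(0,-\langle a,b\rangle)+\max(0,-\langle b,a\rangle).
\]
Let $\Delta_{PI}$ be the set of preprojective and preinjective roots, let $\hgt(r)=\sum_i r_i$, and let
\[
\cR=\{r\in\mathbb Z^n\mid c^j(r)\in\mathbb N^n\text{ for all }j\in\mathbb Z\}.
\]
A non-zero vector in $\cR$ is {\em elementary} if it is not the sum of two non-zero vectors in $\cR$. Let $\cE$ be the set of elementary vectors. A {\em decomposition} of $r$ is an expression $r=m_1e_1+\dots+m_\ell e_\ell$ with $\ell\geq1$, distinct $e_a\in\cE$ and integers $m_a\geq1$. It is {\em admissible} if the following hold.
\begin{itemize}
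\item[(A1)] The graph on $\{1,\dots,\ell\}$, in which $a$ and $b$ are joined when $w(e_a,e_b)>0$, is connected.
\item[(A2)] $\langle e_a,e_a\rangle\, m_a\leq\sum_{b\neq a}w(e_a,e_b)\,m_b$ for all $a$.
\item[(A3)] If $\ell=2$ and $\langle e_1,e_1\rangle=\langle e_2,e_2\rangle=w(e_1,e_2)$, then $m_1=m_2=1$.
\end{itemize}
Let $\Sigma$ consist of the elementary vectors and the vectors with an admissible decomposition. Our main results are as follows.

\vspace{1mm}\noindent
{\bf Theorem A} (Theorems \ref{thm:sym} and \ref{thm:C}) {\em Let $C$ be symmetric or of type $\widetilde C_{n-1}$. Then $\Phi_k\subseteq\Delta_{PI}\cup\Sigma$ for all $k$. For $r\in\mathbb N^n$ and $k\geq4\hgt(r)$,
\[ r\in\Phi_k\iff r\in\Delta_{PI}\cup\Sigma.\]}

\noindent
{\bf Theorem B} (Theorem \ref{thm:C}) {\em Let $C$ be of type $\widetilde C_{n-1}$. Then $\cE$ is a single $c$-orbit $\{e_i\mid i\in\mathbb Z/(n-1)\}$, where $c(e_i)=e_{i+1}$. Let $r=\sum m_ie_i$ with $m_i\in\mathbb N$ and $\sum m_i\geq2$.
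\begin{itemize}
\item[(1)] $r\in\Sigma$ if and only if the support of $(m_i)$ is a cyclic interval, $m_i\leq m_{i-1}+m_{i+1}$ for all $i$, and, when $n\geq4$, $r$ is not of the form $m(e_i+e_{i+1})$ with $m\geq2$.
\item[(2)] If the support is a cyclic interval and $(1+10/k)m_i\leq m_{i-1}+m_{i+1}$ for all $i$, then $r\in\Phi_k$.
\item[(3)] Let $n\geq4$, $m_2=m_3=m\geq1$ and $m_i=1$ otherwise. Then $r\in\Sigma$, but $r\notin\Phi_k$ if $m>2k+2$.
\end{itemize}}

\vspace{1mm}
The whole cycle counts as a cyclic interval. Part (3) shows that the bound $4\hgt(r)$ in Theorem A and the term $10/k$ in (2) are optimal up to constant factors.

\vspace{1mm}\noindent
{\bf Theorem C} (Theorem \ref{thm:unique}) {\em Let $C$ be symmetric or of type $\widetilde C_{n-1}$, and let $k\geq2$. A positive real root is the rank vector of exactly one $\tau$-locally free $H_k$-module (up to isomorphism) if and only if it lies in $\Delta_{PI}\cup\cE$.}

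\vspace{1mm}\noindent
{\bf Theorem D} (Theorem \ref{thm:general}) {\em Let $C$ be arbitrary and let $K$ be uncountable. Every $r\in\Delta_{PI}\cup\Sigma$ lies in $\Phi_k$ for all large $k$.}
\vspace{1mm}

The converse of Theorem D fails in type $\widetilde B_2$ (Example \ref{ex:B2}). We do not determine $\bigcup_k\Phi_k$ in the non-symmetric types other than $\widetilde C_{n-1}$, and for a fixed $k$ we only have inner and outer bounds for $\Phi_k$.

The proofs draw on several known ideas. Conditions (A1)--(A3) are modelled on Le Bruyn-Procesi's criterion for simple representations \cite{LP}, applied to a double quiver. Elementary modules, which take over the role of simple regular modules in wild type, are due to Kerner-Lukas \cite{KL}. The dimension count in Proposition \ref{prop:exist} adapts Kac's argument for the fundamental region \cite{K1}, and Lemma \ref{lem:normal} is a version of the usual slice argument of deformation theory. The main difficulty in wild type is that there are non-zero maps between different elementary modules. These maps define a partial order, and we remove their effect by perturbing a direct sum with powers of $t$ adapted to that order.

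Section 2 collects the facts that we need on locally free modules. In Section 3 we study elementary modules, construct indecomposable modules from them and find the obstructions. In Section 4 we deduce Theorems A--D.

\section{Basic notions and facts on locally free modules}

\subsection{Orders and lattices}
Let $\cO=K[[t]]$ and $\FF=K((t))$. Make $A_i=K[[\varepsilon_i]]$ an $\cO$-algebra by $t=\varepsilon_i^{d_i}$. Dropping the nilpotency relations in the definition of $H_k$ and completing gives an $\cO$-order $\widehat H$ \cite{GLS3}. It is the tensor algebra of $A_i$-$A_j$-bimodules $B_{ij}$, $(i,j)\in\Omega$, where $B_{ij}$ is free of rank $|c_{ij}|$ over $A_i$ and of rank $|c_{ji}|$ over $A_j$. We have $H_k=\widehat H/t^k\widehat H$, and $\widetilde H=\FF\otimes_\cO\widehat H$ is a finite dimensional hereditary $\FF$-algebra. If $C$ is symmetric, then $\widehat H=\cO Q$ and $H_1=KQ$ for an acyclic quiver $Q$.

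Let $R$ be one of $\cO/(t^k)$, $\cO$, $\FF$. A locally free $R\otimes\widehat H$-module $M$ consists of free $R\otimes A_i$-modules $M_i$ of finite rank and a {\em structure map}
\[
x\in V=\bigoplus_{(i,j)\in\Omega}\Hom_{A_i}(B_{ij}\otimes_{A_j}M_j,M_i).
\]
The space $V$ is a bimodule over $E=\prod_i\End_{A_i}(M_i)$, and both are free over $R$. By the standard projective resolution \cite[Section 7]{GLS1}, the map
\[
\partial:E\to V,\qquad \partial\varphi=[\varphi,x]=\varphi x-x\varphi,
\]
has kernel $\End(M)$ and cokernel $\Ext(M,M)$. If $M$ is a direct sum, then $E$, $V$ and $\partial$ split into blocks, which compute $\Hom$ and $\Ext$ between the summands. For $R=K$ or $\FF$ it follows that
\[\dim_R\Hom(M,N)-\dim_R\Ext(M,N)=\langle\rank M,\rank N\rangle.\]

For $R=\cO$ we call $M$ a {\em lattice} and write $\FF M=\FF\otimes M$. For $R\neq\FF$, the $H_1$-module $M/tM$ is the {\em reduction} of $M$. Every locally free $H_k$-module lifts to a lattice, since $x$ is subject to no relations.

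\subsection{Regular modules}
At a sink $i$ we have the {\em in-map} $\bigoplus_jB_{ij}\otimes M_j\to M_i$, and the reflection functor $F_i^+$ replaces $M_i$ by its kernel. At a source $i$, adjunction gives the {\em out-map} $M_i\to\bigoplus_jB_{ij}\otimes M_j$, and $F_i^-$ replaces $M_i$ by its cokernel \cite[Sections 5 and 9]{GLS1}. The formulas for the adjunction do not involve $k$, so these functors are defined over each $R$.

Fix a $+$-admissible sequence $(i_1,\dots,i_n)$. Then $c=s_{i_n}\cdots s_{i_1}$, and the Coxeter functors are $C^+=F_{i_n}^+\cdots F_{i_1}^+$ and $C^-=F^-_{i_1}\cdots F^-_{i_n}$. For a locally free $H_k$-module $M$ we have $\tau^{\pm1}M\cong TC^{\pm}M$, where the automorphism $T$ replaces $x$ by $-x$ \cite[Theorem 10.1]{GLS1}.

\begin{defn}
A locally free module $M$ is {\em regular} if all in-maps met in computing $C^+M,(C^+)^2M,\dots$ are surjective, and all out-maps met in computing $C^-M,(C^-)^2M,\dots$ are split injective.
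\end{defn}

Regular modules are closed under direct sums and summands. Over the hereditary algebras $\widetilde H$ and $KQ$ they are the modules without preprojective or preinjective summands \cite{DR}.

\begin{lem}\label{lem:regular}
\begin{itemize}
\item[(1)] An indecomposable $H_k$-module is $\tau$-locally free if and only if it is preprojective, preinjective or regular.
\item[(2)] A lattice or a locally free $H_k$-module is regular if and only if its reduction is. If $M$ is a regular lattice, then $\FF M$ is regular.
\item[(3)] The rank vector of a regular module lies in $\cR$. If $K$ is uncountable or $C$ is symmetric, then each $r\in\cR$ is the rank vector of a regular $H_1$-module.
\end{itemize}
\end{lem}

\begin{proof}
(1) Preprojective and preinjective indecomposables are $\tau$-locally free by \cite[Proposition 11.6]{GLS1}, and regular ones are so by the formula for $\tau^{\pm1}$. Conversely, let $M$ be $\tau$-locally free. Then all $(C^+)^jM$ are locally free. So are the intermediate modules, because each of their vertex spaces is a vertex space of some $(C^+)^jM$.

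Suppose that some in-map is not surjective. Take the first one, say at the sink $i$ of the module $M'$. The previous reflections preserve endomorphism rings, so $M'$ is indecomposable. The in-map has a free kernel and the vertex ring is self-injective, so its image is a direct summand of $M_i'$. A complement is a direct summand of $M'$. Hence $M'$ is concentrated at $i$, $F_i^+M'=0$, and $M$ is preprojective. Dually, $M$ is preinjective if some out-map is not split injective.

(2) By Nakayama's Lemma, a map of free modules is surjective, or split injective, if and only if it is so modulo $t$. Kernels and cokernels of such maps commute with change of $R$.

(3) For a regular module, each reflection functor acts on the rank vector by the corresponding simple reflection. This gives the first claim.

Let $r\in\cR$. The structure maps of rank $r$ over $K$ for which the first $j$ in-maps are surjective form an open subset $U_j$ of the affine space $V$. We show $U_j\neq\emptyset$ by induction on $j$, for all orientations at once. Put $i=i_1$. Every coordinate of a Coxeter translate of $s_i(r)$, taken for $s_i(\Omega)$, is a coordinate of some $c^\nu(r)$. So the induction hypothesis applies to $s_i(r)$. The modules of rank $s_i(r)$ with split injective out-map at $i$ form an open set, which is non-empty since $r_i\geq0$. If $N$ lies in this set and in $U_{j-1}$, then $F_i^-N$ lies in $U_j$.

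The dual statement holds for out-maps. If $K$ is uncountable, countably many non-empty open subsets of $V$ have a common point. If $C$ is symmetric, only finitely many of the conditions matter, as only finitely many indecomposable preprojective or preinjective $KQ$-modules have dimension vector at most $r$.
\end{proof}

The indecomposable preprojective and preinjective $H_k$-modules correspond bijectively to $\Delta_{PI}$ \cite[Propositions 11.5 and 11.6]{GLS1}. This set is independent of $k$, and it is disjoint from $\cR$ because $c(\rank P_i)=-\rank I_i$. Thus it remains to study $\Phi_k\cap\cR$, the set of rank vectors of indecomposable regular $H_k$-modules. Any lift of such a module to $H_{k+1}$ is regular and indecomposable, so $\Phi_k\subseteq\Phi_{k+1}$.

\subsection{Quivers and graded algebras}
We use the following standard facts. The first three concern $KQ$-modules; see \cite{K1,K2}.
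\begin{itemize}
\item[(F1)] The dimension vectors of the indecomposable modules are the positive roots. For a real root, that is, a root $z$ with $\langle z,z\rangle=1$, the indecomposable module is unique.
\item[(F2)] If $N',N''\neq0$ and $\Ext(N',N'')=0=\Ext(N'',N')$, then the general module with the dimension vector of $N'\oplus N''$ is decomposable. So no module with this dimension vector has endomorphism ring $K$.
\item[(F3)] If $0\to N'\to N\to N''\to0$ is exact and does not split, then $\dim\End(N)<\dim\End(N'\oplus N'')$.
\item[(F4)] A finite dimensional $\mathbb Z$-graded algebra is local if its part of degree zero is local \cite[Theorem 3.1]{GG}.
\end{itemize}

\section{Elementary modules and indecomposable regular modules}

In this section we first compare extensions between elementary modules with the function $w$. We then build indecomposable $H_k$-modules with a prescribed reduction, and finally derive necessary conditions on such a reduction.

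\subsection{Elementary modules}
In this subsection the modules are over $\widetilde H$ or $KQ$.

\begin{defn}[\cite{KL}]
A non-zero regular module is {\em elementary} if it has no proper non-zero regular submodule with regular quotient.
\end{defn}

Every regular module has a filtration with elementary factors. A regular module whose rank vector lies in $\cE$ is elementary. As $\tau$ is an exact self-equivalence of the category of regular modules, it preserves elementary modules. Put
\[u(Y,Y')=\dim\Ext(Y,Y')+\dim\Ext(Y',Y).\]
Parts (1) and (2) below go back to \cite{KL}; we include the short proof.

\begin{lem}\label{lem:elem}
Let $Y$ and $Y'$ be elementary, with rank vectors $y$ and $y'$.
\begin{itemize}
\item[(1)] If $g:X\to Y$ and $f:Y\to Z$ are non-zero and $X,Z$ are regular, then $fg\neq0$.
\item[(2)] $\End(Y)$ is a division algebra. The relation $\Hom(Y,Y')\neq0$ is a partial order on the isomorphism classes of elementary modules.
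\item[(3)] Let $Y\not\cong Y'$. Then $u(Y,Y')\geq w(y,y')$, with equality if $Y$ or $Y'$ is rigid, or if $w(y,y')=0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose $fg=0$. The image $U$ of $g$ is regular and non-zero. Write $Y/U=W\oplus I$ with $W$ regular and $I$ preinjective. As $f$ factors through $Y/U$ and $\Hom(I,Z)=0$, we have $W\neq0$. The kernel of $Y\to W$ is an extension of $I$ by $U$, so it has no preprojective summand. Being a submodule of $Y$, it has no preinjective summand. This contradicts the assumption that $Y$ is elementary.

(2) By (1), $\End(Y)$ has no zero divisors and the relation is transitive. Non-zero maps $Y\to Y'\to Y$ compose to an automorphism, which gives $Y\cong Y'$.

(3) The inequality is clear. Equality holds unless, after possibly swapping $Y$ and $Y'$, both $\Hom(Y,Y')$ and $\Ext(Y,Y')$ are non-zero. In that case the Auslander-Reiten formula gives non-zero maps
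\[Y\to Y'\to\tau Y\to\tau Y'.\]
All their composites are non-zero by (1). So neither $Y$ nor $Y'$ is rigid, and $\Ext(Y',Y)\neq0$. Since $\Hom(Y',Y)=0$ by (2), we get $\langle y',y\rangle<0$, and so $w(y,y')>0$.
\end{proof}

\begin{lem}\label{lem:rigid}
The dimension vector $z$ of a rigid elementary $KQ$-module $X$ lies in $\cE$.
\end{lem}

\begin{proof}
Otherwise, by Lemma \ref{lem:regular} (3), there are decomposable regular modules of dimension vector $z$. Choose one, $N'\oplus N''$, whose endomorphism ring has minimal dimension. As $\End(X)=K$, by (F2) we may assume $\Ext(N'',N')\neq0$. A non-split extension is regular, and it is indecomposable by (F3) and minimality. By (F1) it is isomorphic to $X$. So $X$ is not elementary.
\end{proof}

\subsection{Construction of indecomposable modules}
A finite family of lattices is {\em split} if the $\cO$-modules $\Hom$ and $\Ext$ between its members are free and have $K$-forms that contain the identity maps and are closed under composition. For instance, lattices $\cO\otimes_KN$ with $N$ a $KQ$-module form split families.

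Let $Y=Y^1\oplus\dots\oplus Y^s$ be a lattice, with $x$, $E$, $V$, $\partial$ as in Section 2.1. We call $Y^h$ the {\em $h$-th level}. Grade $E$ and $V$ by giving the block from $Y^h$ to $Y^{h'}$ degree $h-h'$. Let $\cT$ be the part of $\End(\FF Y)$ of degree at least zero. For $\xi\in V$ put
\[\cS(\xi)=\{\varphi\in\End(\FF Y)\mid[\varphi,\xi]\in\partial(\FF E)\}.\]
This is the centralizer of the class of $\xi$ in $\Ext(\FF Y,\FF Y)$.

\begin{lem}\label{lem:perturb}
Suppose that $\cT\cap\cS(\xi)$ is local. Then for all large $k$ there is an indecomposable locally free $H_k$-module with reduction $Y/tY$. If the levels are direct sums of members of a split family and the class of $\xi$ lies in the $K$-form, then $k\geq4s-2$ suffices.
\end{lem}

\begin{proof}
Write $\cS=\cS(\xi)$. Let $G\subseteq\FF E$ be spanned by the lowest homogeneous components of the elements of $\cS$. It is a graded algebra with $\dim G=\dim\cS$, and its part of degree zero is a quotient of $\cT\cap\cS$. By (F4), $G$ is local. Since idempotents lift over $\cO$, the image $\overline G$ of $G\cap E$ in $E/tE$ has no idempotents other than $0$ and $1$.

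For an integer $g\geq1$, let $\gamma$ act on $\FF Y^h$ as $t^{-gh}$. Then $\gamma$ commutes with $x$, and conjugation by $\gamma$ multiplies the part of degree $j$ by $t^{gj}$. Choose a homogeneous $\cO$-basis $(b_\nu)$ of $G\cap E$, and elements $\sigma_\nu\in\cS$ with lowest component $b_\nu$. Fix $g$ so large that
\[t^{-g\deg b_\nu}\,\gamma\sigma_\nu\gamma^{-1}\in b_\nu+tE\quad\text{for all }\nu.\]
These $\dim\cS$ elements are linearly independent modulo $t$, so they form an $\cO$-basis of $\gamma\cS\gamma^{-1}\cap E$. Hence
\begin{equation}\label{eq:image}
\text{the image of }\gamma\cS\gamma^{-1}\cap E\text{ in }E/tE\text{ is }\overline G.
\end{equation}

By the Smith normal form, there is $\theta\geq0$ such that the following hold for all $j\in\mathbb Z$.
\begin{itemize}
\item[(a)] If $\psi\in\FF E$ and $\partial\psi\in t^jV$, then $\psi\in\End(\FF Y)+t^{j-\theta}E$.
\item[(b)] If $\psi\in\End(\FF Y)$ and $[\psi,\xi]\in\partial(\FF E)+t^jV$, then $\psi\in\cS+t^{j-\theta}E$.
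\end{itemize}
Put $q=g(s-1)$ and $L=2q+2\theta+1$, and let $k\geq2L$. Conjugation by $\gamma^{\pm1}$ maps $E$ into $t^{-q}E$ and $V$ into $t^{-q}V$. So
\[x'=x+t^L\gamma\xi\gamma^{-1}\]
defines a locally free $H_k$-module $M$ with reduction $Y/tY$.

Let $\varphi\in E$ represent an endomorphism of $M$, so that $[\varphi,x']\in t^kV$. Then $\psi=\gamma^{-1}\varphi\gamma$ lies in $t^{-q}E$ and
\begin{equation}\label{eq:comm}
\partial\psi+t^L[\psi,\xi]\in t^{2L-q}V.
\end{equation}
In particular $\partial\psi\in t^{L-q}V$. By (a), $\psi\in\psi_0+t^{L-q-\theta}E$ for some $\psi_0\in\End(\FF Y)$. Dividing \eqref{eq:comm} by $t^L$ gives $[\psi_0,\xi]\in\partial(\FF E)+t^{L-q-\theta}V$. By (b), $\psi\in\cS+t^{L-q-2\theta}E$, and so $\varphi\in\gamma\cS\gamma^{-1}+tE$. By \eqref{eq:image}, reduction modulo $t$ maps $\End(M)$ into $\overline G$. Its kernel is nilpotent, so $M$ is indecomposable.

In the split case, $\cS$ is defined over $K$ and we may take the $\sigma_\nu$ in the $K$-form of $\End(Y)$, so $g=1$ works. Moreover $\partial$ has a free cokernel and the map in (b) is defined over $K$, so $\theta=0$ works. Then $2L=4s-2$.
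\end{proof}

\begin{prop}\label{prop:exist}
Let $r=\sum_{a=1}^\ell m_ae_a$ be a decomposition satisfying {\rm(A1)}, and let $Y_a$ be a regular lattice of rank $e_a$ for each $a$.
\begin{itemize}
\item[(1)] If the decomposition is admissible, then $r\in\Phi_k$ for all large $k$. If also the family $(Y_a)$ is split, then $k\geq4\sum m_a-2$ suffices.
\item[(2)] Suppose that $(Y_a)$ is split and that, for some integer $\kappa\geq2$ and all $a$,
\[(1+2/\kappa)\langle e_a,e_a\rangle m_a\leq\sum_{b\neq a}w(e_a,e_b)m_b.\]
Then $r\in\Phi_k$ for $k\geq4\kappa\ell-2$. If $\Hom(Y_a,Y_b)=0$ for all $a\neq b$, then $k\geq4\kappa-2$ suffices.
\end{itemize}
\end{prop}

\begin{proof}
The modules $Z_a=\FF Y_a$ are elementary and pairwise non-isomorphic. By Lemma \ref{lem:elem} (2), we may number them so that $\Hom(Z_b,Z_a)=0$ for $b>a$. Distribute the summands of $Y=\bigoplus Y_a^{m_a}$ over levels, using the first levels for $Y_1$, the next ones for $Y_2$, and so on. In (1), put one summand on each level. In (2), use $\kappa$ levels for each $a$, with at most $\lceil m_a/\kappa\rceil$ copies of $Y_a$ on each; if the $Y_a$ are Hom-orthogonal, use the same $\kappa$ levels for all $a$. In every case $\cT$ contains no non-zero map between different $Z_a$. So it is a product of block triangular matrix algebras over the division algebras $\End(Z_a)$.

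Let $\cX=\Ext(\FF Y,\FF Y)$, and choose $\xi\in\cX$ whose centralizer $\cT_\xi$ in $\cT$ has minimal dimension. After scaling, $\xi$ is represented in $V$. Minimality is an open condition and $K$ is infinite, so in the split case we can take $\xi$ in the $K$-form. By Lemmas \ref{lem:perturb} and \ref{lem:regular}, it suffices to show that $\cT_\xi$ is local. Suppose that it contains an idempotent $\pi\neq0,1$, and put $\pi'=1-\pi$.

{\em Step 1: the map $\pi\cT\pi'\to\pi\cX\pi'$, $\varphi\mapsto[\varphi,\xi]$, is surjective.} For this step only, grade $\cT$ and $\cX$ by giving $\pi(-)\pi'$ degree $1$, $\pi'(-)\pi$ degree $-1$ and the diagonal blocks degree $0$. Then $\xi$ has degree $0$. Let $\eta\in\pi\cX\pi'$. The lowest components of the elements of $\cT_{\xi+\eta}$ span a subspace of $\cT_\xi$ of dimension $\dim\cT_{\xi+\eta}$. By minimality this subspace is $\cT_\xi$. So $\pi+\varphi\in\cT_{\xi+\eta}$ for some $\varphi\in\pi\cT\pi'$. In degree $1$ this reads $\eta+[\varphi,\xi]=0$, as required.

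The same holds with $\pi$ and $\pi'$ swapped. Hence
\[\Theta:=\dim\pi\cX\pi'+\dim\pi'\cX\pi-\dim\pi\cT\pi'-\dim\pi'\cT\pi\leq0.\]

{\em Step 2: a formula for $\Theta$.} Put $f_a=\dim\End(Z_a)$, $v_{ab}=\dim\Ext(Z_a,Z_b)$, $u_{ab}=v_{ab}+v_{ba}$ and
\[\lambda_a=\sum_bu_{ab}m_b-f_am_a.\]
Note that $f_a$ and $f_b$ divide $v_{ab}$. Inside $\cT$, the idempotent $\pi$ is conjugate to the projection onto a sum of some of the given summands. Say this sum contains $p_am_a$ copies of $Z_a$, and that on level $h$ it contains $m'_{ah}$ of them and omits $m''_{ah}$. Then
\[
\Theta=\sum_{a,b}v_{ab}m_am_b\big(p_a(1-p_b)+p_b(1-p_a)\big)-\sum_af_a\Big(m_a^2p_a(1-p_a)+\sum_hm'_{ah}m''_{ah}\Big).
\]
Since $p_a(1-p_b)+p_b(1-p_a)=(p_a-p_b)^2+p_a(1-p_a)+p_b(1-p_b)$, we obtain
\begin{equation}\label{eq:theta}
\Theta=\sum_{a,b}v_{ab}m_am_b(p_a-p_b)^2+\sum_a\Big(\lambda_am_ap_a(1-p_a)-f_a\sum_hm'_{ah}m''_{ah}\Big).
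\end{equation}
If $v_{aa}>0$, then $\lambda_a\geq f_am_a$. If $v_{aa}=0$, then $f_a=\langle e_a,e_a\rangle$ and
\[\lambda_a\geq\sum_{b\neq a}w(e_a,e_b)m_b-\langle e_a,e_a\rangle m_a.\]
By (A1), the first sum in \eqref{eq:theta} vanishes only if all $p_a$ are equal. Their common value then lies strictly between $0$ and $1$, because $\pi\neq0,1$.

{\em Step 3: proof of (1).} Here $m'_{ah}m''_{ah}=0$, and $\lambda_a\geq0$ by (A2). So $\Theta\leq0$ forces all $p_a$ to have a common value in $(0,1)$, whence $m_a\geq2$ and $\lambda_a=0$ for all $a$. Thus $v_{aa}=0$ and
\[m_a=\sum_{b\neq a}(u_{ab}/f_a)\,m_b,\]
with integer coefficients. If $u_{ab}>0$, this gives $m_a\geq m_b\geq m_a$. Then $u_{ab}=f_a=f_b$, and $a$ and $b$ have no further neighbours. By (A1), $\ell=2$, and (A2) gives $f_1\leq w(e_1,e_2)\leq u_{12}=f_1$. This contradicts (A3).

{\em Step 4: proof of (2).} Here $\lambda_a\geq2f_am_a/\kappa$. If $m_a\leq\kappa$, then $m'_{ah}m''_{ah}=0$. Otherwise $\lceil m_a/\kappa\rceil<2m_a/\kappa$, and the concavity of $p(1-p)$ gives
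\[\sum_hm'_{ah}m''_{ah}\leq\lceil m_a/\kappa\rceil\,m_ap_a(1-p_a).\]
In both cases the $a$-th bracket in \eqref{eq:theta} is non-negative, and it is positive if $0<p_a<1$. So $\Theta>0$, a contradiction.
\end{proof}

\subsection{Obstructions to indecomposability}
In this subsection $R=\cO/(t^k)$.

\begin{lem}\label{lem:normal}
Let $M$ be an indecomposable locally free $H_k$-module. Suppose that its reduction has a filtration with locally free factors $Z_1,\dots,Z_\ell$, where $Z_a$ occurs $n_a\geq1$ times. Let $\Gamma$ be the quiver on $\{1,\dots,\ell\}$ with $\dim\Ext_{H_1}(Z_a,Z_b)$ arrows from $a$ to $b$. Then $\Gamma$ has an indecomposable representation over $R$ with vertex spaces $R^{n_a}$.
\end{lem}

\begin{proof}
Lift each $Z_a$ to a locally free $H_k$-module $Y_a$. Let $Y=Y^1\oplus\dots\oplus Y^s$, where $Y^h$ is the chosen lift of the $h$-th factor, and let $x,E,V,\partial$ refer to $Y$. The filtration splits at each vertex. So $M$ has a structure map $x+\eta\in V$ in which, modulo $t$, $\eta$ only has blocks from $Y^h$ to $Y^{h'}$ with $h'<h$.

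Let $E^j$ and $V^j$ be the sums of $t^\nu$ times the block from $Y^h$ to $Y^{h'}$, over all $\nu\geq0,h,h'$ with $\nu s+h-h'\geq j$. These filtrations are multiplicative and vanish for large $j$. We have $x\in V^0$ and $\eta\in V^1$.

For each pair $a,b$, lift a basis of $\Ext_{H_1}(Z_a,Z_b)$ to the block of $V$ from $Y_a$ to $Y_b$, using the same lifts for all copies. Let $W\subseteq V$ be the $R$-span of these elements. Nakayama's Lemma, applied to each block, gives
\[V^j=\partial E^j+(W\cap V^j).\]
Suppose $\eta\in(W\cap V^1)+V^j$ with $j\geq1$. Write $\eta=\omega+\partial\varphi$ with $\omega\in W\cap V^1$ and $\varphi\in E^j$. Then
\[(1-\varphi)(x+\eta)(1-\varphi)^{-1}\in x+\omega+V^{j+1}.\]
By induction on $j$ we may therefore assume $\eta\in W$.

The coefficients of an expression of $\eta$ in the chosen lifts form a representation $\rho$ of $\Gamma$ on the spaces $R^{n_a}$. The subalgebra $\prod_a\operatorname{Mat}_{n_a}(R)$ of $E$ commutes with $x$, so $\End(\rho)$ embeds in $\End(M)$. Hence $\rho$ is indecomposable.
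\end{proof}

\begin{lem}\label{lem:split}
Given $i$ vectors in $R^m$ and $j$ linear forms on $R^m$ with $m>i+j$, there is a decomposition $R^m=U\oplus Ry$ with $y\neq0$ such that $U$ contains the vectors and the forms vanish on $y$. Consequently, in Lemma \ref{lem:normal}:
\begin{itemize}
\item[(1)] $\Gamma$ is connected;
\item[(2)] if $\sum n_b\geq2$ and there is no loop at $a$, then $n_a\leq\sum_{b\neq a}u(Z_a,Z_b)n_b$;
\item[(3)] if $\Gamma$ consists of two vertices and one arrow, then $n_1=n_2=1$.
\end{itemize}
\end{lem}

\begin{proof}
By the Smith normal form, the vectors lie in a free summand $U_0$ of rank at most $i$, and the forms vanish on a free summand $U_1$ of rank at least $m-j>i$. Choose $y\in U_1$ outside $U_0+tR^m$. Then $U_0\oplus Ry$ is a free summand of $R^m$, and we add a complement of it to $U_0$.

Part (1) is clear. For (2), apply the first assertion to the columns of the matrices of $\rho$ on the arrows ending at $a$ and the rows of those on the arrows starting at $a$. If the inequality failed, $Ry$ would be a proper direct summand of $\rho$. Part (3) is the Smith normal form.
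\end{proof}

\section{A revision of the conjecture by Geiss-Leclerc-Schr\"oer}

We now prove the theorems of the introduction. Note that a regular module with an elementary rank vector is indecomposable, by Lemma \ref{lem:regular} (3). Note also that $w$ is subadditive in each argument.

\subsection{Symmetric Cartan matrices}

\begin{thm}\label{thm:sym}
Let $C$ be symmetric. Then $\Phi_k\cap\cR\subseteq\Sigma$ for all $k$, and each $r\in\Sigma$ lies in $\Phi_k$ for $k\geq4\hgt(r)$.
\end{thm}

\begin{proof}
For each $e\in\cE$ fix a regular $KQ$-module $X_e$ of dimension vector $e$. It is elementary, and its lifts show that $e\in\Phi_k$ for all $k$. The lattices $\cO\otimes X_e$ form split families, and $\sum m_a\leq\hgt(r)$ for any decomposition of $r$. So the second claim follows from Proposition \ref{prop:exist} (1).

Now let $M$ be an indecomposable regular $H_k$-module of rank $r\notin\cE$. Filter its reduction by elementary modules. Let $Z_1,\dots,Z_\ell$ be the pairwise non-isomorphic factors, with multiplicities $n_a$ and dimension vectors $z_a$, and let $\Gamma$ be as in Lemma \ref{lem:normal}. Write each $z_a$ as a sum of elementary vectors, which we call its {\em parts}. Adding up gives a decomposition $r=\sum_em_ee$. We show that it is admissible.

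(A1) Suppose that the vectors $e$ that occur fall into two non-empty classes, with $w=0$ between the classes. By Lemma \ref{lem:elem} (3), there are no extensions between modules $X_e$ from different classes. As $\End(Z_a)=K$, (F2) shows that all parts of $z_a$ lie in one class. If $z_a$ and $z_b$ belong to different classes, then $w(z_a,z_b)=0$ by subadditivity, and so $u(Z_a,Z_b)=0$. Thus $\Gamma$ is disconnected, contradicting Lemma \ref{lem:split} (1).

(A2) We may assume $\langle e,e\rangle>0$. Then $X=X_e$ is rigid and $\langle e,e\rangle=1$. Let $e$ occur $j_b$ times among the parts of $z_b$. Let $\mu_b$ be the sum of $w(e,e')$ over the other parts $e'$ of $z_b$, counted with multiplicity, minus $j_b$. We have to show $\sum_bn_b\mu_b\geq0$.

If $Z_b\cong X$, then $\mu_b=-1$. Otherwise one of $\Hom(X,Z_b)$ and $\Hom(Z_b,X)$ vanishes, by Lemma \ref{lem:elem} (2). So one of $-\langle e,z_b\rangle$ and $-\langle z_b,e\rangle$ is non-negative. Replacing $z_b$ by $z_b-j_be$ increases both numbers by $j_b$. Therefore
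\[\mu_b\geq w(e,z_b-j_be)-j_b\geq w(e,z_b)=u(X,Z_b),\]
where the equality is Lemma \ref{lem:elem} (3). If $X$ is not among the $Z_b$, we are done. If $X\cong Z_a$, then $\sum n_b\geq2$ because $r\notin\cE$, and Lemma \ref{lem:split} (2) gives the claim.

(A3) Suppose that exactly two vectors $e,e'$ occur and $\langle e,e\rangle=\langle e',e'\rangle=w(e,e')$. This number is positive by (A1), so it equals $1$. Each $z_a$ has the form $ie+je'$, and $\langle z_a,z_a\rangle\geq i^2+j^2-ij>0$. So $Z_a$ is rigid, and $z_a\in\{e,e'\}$ by Lemma \ref{lem:rigid}. By (F1) the factors are $X_e$ and $X_{e'}$, and by Lemma \ref{lem:elem} (3) the quiver $\Gamma$ has exactly one arrow. Lemma \ref{lem:split} (3) gives $m_e=m_{e'}=1$.
\end{proof}

\begin{example}
Let $Q$ be the wild quiver $1\rightrightarrows2\rightrightarrows3$. The imaginary roots $f=(1,1,0)$ and $f'=(0,1,1)$ are elementary, since $\alpha_1,\alpha_3\notin\cR$. The simple module $S_2$ is a submodule of a regular module of dimension vector $f$ and a quotient of one of dimension vector $f'$. So it is regular, and $\alpha_2\in\cE$. We have $w(\alpha_2,f)=w(\alpha_2,f')=1$ and $w(f,f')=3$.

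Let $r\in\mathbb N^3$ with $0<r_1+r_3\leq r_2$. If $r_2\leq2(r_1+r_3)$, the non-zero terms of $r_1f+r_3f'+(r_2-r_1-r_3)\alpha_2$ form an admissible decomposition of $r$. Otherwise every locally free module of rank $r$ decomposes, by Lemma \ref{lem:split} applied at vertex $2$. Hence $r\in\bigcup_k\Phi_k$ if and only if $r_2\leq2(r_1+r_3)$. In the case of equality $\langle r,r\rangle=r_1^2+r_3^2$, so $r$ is not a root once $r_1+r_3\geq2$.
\end{example}

\subsection{Cartan matrices of type $\widetilde C_{n-1}$}
Let $C$ be of type $\widetilde C_{n-1}$ and put $p=n-1$. Reflection at a sink gives an equivalence between the categories of regular modules, and it identifies the monoids $\cR$ and the Euler forms. So we may assume that the orientation is $1\to2\to\dots\to n$. We recall the following from \cite[Theorems A and B, Proposition 3.8 and Lemma 3.17]{HLS}.
\begin{itemize}
\item An indecomposable regular $H_1$-module is a band module or lies in the tube of rank $p$.
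\item The modules in this tube are filtered by its bottom modules $X_i$, $i\in\mathbb Z/p$, where $\tau X_i=X_{i+1}$. Here $X_i=S_i$ for $2\leq i\leq p$, and $X_1$ is uniserial of rank $(1,\dots,1)$ with socle $S_n$.
\item A band module $B$ satisfies $\tau B\cong B$, its rank vector is a multiple of $\delta=(1,2,\dots,2,1)$, and all arrows $i\to i+1$ act bijectively on it.
\end{itemize}
The vectors $e_i=\rank X_i$ are linearly independent, with sum $\delta$. As $\cR$ does not depend on $K$, Lemma \ref{lem:regular} (3) over an uncountable field gives $\cR=\bigoplus_i\mathbb Ne_i$. Thus $\cE=\{e_1,\dots,e_p\}$.

Clearly $\Hom(S_2,X_j)=0$ for $j\neq2$, and $\Hom(S_2,B)=0=\Hom(B,S_2)$ for a band module $B$. Now $\tau$ is a self-equivalence on regular modules. These have projective dimension at most one, so $\Ext(M,N)$ is dual to $\Hom(N,\tau M)$. It follows that
\[
\dim\Hom(X_i,X_j)=\delta_{ij},\qquad\dim\Ext(X_i,X_j)=\delta_{i+1,j},\qquad u(X_i,B)=0.
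\]
In particular $\langle e_i,e_i\rangle=1$, and $w(e_i,e_j)=u(X_i,X_j)$ for $i\neq j$.

Lift $X_i$ to a lattice $Y_i$. For the pair $(Y_i,Y_j)$, the kernel of $\partial$ has rank at least $\delta_{ij}$, and the kernel of its reduction has dimension $\delta_{ij}$. So $\partial$ and its reduction have the same rank. Hence $\Ext(Y_i,Y_j)$ is free, $\End(Y_i)=\cO$, and $\Hom(Y_i,Y_j)=0$ for $i\neq j$. Any choice of bases of the extension groups now makes $(Y_i)$ a split family.

\begin{thm}\label{thm:C}
Let $C$ be of type $\widetilde C_{n-1}$. Then $\Phi_k\cap\cR\subseteq\Sigma$ for all $k$, and each $r\in\Sigma$ lies in $\Phi_k$ for $k\geq4\hgt(r)$. Moreover, statements {\rm(1)--(3)} of Theorem B hold.
\end{thm}

\begin{proof}
By the values of $w$ just computed, (1) restates (A1)--(A3). In particular, $\Sigma$ contains the positive multiples of $\delta$. The $Y_i$ show that $\cE\subseteq\Phi_k$, and Proposition \ref{prop:exist} (1) gives $r\in\Phi_k$ for the other $r\in\Sigma$ when $k\geq4\hgt(r)$.

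Let $M$ be an indecomposable regular $H_k$-module of rank $\sum m_ie_i$. Its reduction is $N\oplus B$, where $N$ is filtered by the $X_i$ and $B$ is a sum of band modules. Apply Lemma \ref{lem:normal}, taking $B$ as a single factor if it is non-zero. As $\Gamma$ is connected, $N=0$ or $B=0$. If $N=0$, then $\rank M$ is a multiple of $\delta$. If $B=0$, then $X_i$ occurs $m_i$ times, and $\Gamma$ is the full subquiver of the oriented $p$-cycle on the support of $(m_i)$. Lemma \ref{lem:split} then gives $\rank M\in\Sigma$.

(2) Summing the inequalities over $i$ shows that $k\geq10$. So $\kappa=\lfloor(k+2)/4\rfloor$ satisfies $\kappa\geq k/5\geq2$ and $k\geq4\kappa-2$. Apply Proposition \ref{prop:exist} (2).

(3) We have $r\in\Sigma$ by (1). Suppose that $m>2k+2$ and $r\in\Phi_k$. As $r$ is not a multiple of $\delta$, we get an indecomposable representation $\rho$ of the oriented $p$-cycle over $R=\cO/(t^k)$ with ranks $m_i$. By the Smith normal form, its restriction to the arrow $2\to3$ is a direct sum of $m$ representations $t^j:R\to R$ with $0\leq j\leq k$. One value of $j$ occurs $m'\geq3$ times. The arrow $1\to2$ gives one vector in the corresponding summand $R^{m'}$, and the arrow leaving $3$ gives one linear form on it. By Lemma \ref{lem:split}, a copy of $t^j:R\to R$ splits off from $\rho$, a contradiction.
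\end{proof}

\subsection{Real roots}

\begin{thm}\label{thm:unique}
Let $C$ be symmetric or of type $\widetilde C_{n-1}$, let $k\geq2$ and let $\beta$ be a positive real root. Up to isomorphism, the number of $\tau$-locally free $H_k$-modules of rank $\beta$ is one if $\beta\in\Delta_{PI}\cup\cE$, and at least two otherwise.
\end{thm}

\begin{proof}
The case $\beta\in\Delta_{PI}$ is covered by the remarks after Lemma \ref{lem:regular}. Let $\beta\notin\Delta_{PI}$. By (F1) or \cite[Theorem C]{HLS}, there is a unique indecomposable regular $H_1$-module $N$ of rank $\beta$. Every lift of $N$ is $\tau$-locally free.

If $\beta\in\cE$, then $N$ is rigid, and every regular $H_k$-module of rank $\beta$ has reduction $N$. The proof of Lemma \ref{lem:normal}, with $s=1$ and $W=0$, shows that all lifts of $N$ are isomorphic.

Let $\beta\notin\cE$. Non-isomorphic modules have non-isomorphic lifts, so we may take $k=2$.

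Case I: $C$ is symmetric and $N$ is not rigid. Let $x$ be the structure map of $N$ and choose $\xi\notin\partial E$. An isomorphism $\varphi_0+t\varphi_1$ from the lift $x$ to the lift $x+t\xi$ would give $\xi=\partial(\varphi_1\varphi_0^{-1})$. So these two lifts are not isomorphic.

In the remaining cases we find a decomposable regular lattice $Y$ of rank $\beta$, built from a split family, and $\xi$ in the $K$-form such that $\cS(\xi)$ is local. Lemma \ref{lem:perturb} with $s=1$ then gives a $\tau$-locally free $H_2$-module which is not a lift of $N$.

Case II: $C$ is symmetric and $N$ is rigid. Then $\End(N)=K$. By Lemma \ref{lem:rigid} there is an exact sequence $0\to N'\to N\to N''\to0$ with non-zero regular end terms. Let $Y=\cO\otimes(N'\oplus N'')$ and let $\xi$ represent this extension. Give the block from $N''$ to $N'$ degree $1$ and the opposite block degree $-1$. As $\xi$ is homogeneous, $\cS(\xi)$ is graded. If $\varphi\in\cS(\xi)$ has degree $0$, then $[\varphi,\xi]=\partial\psi$ with $\psi$ of degree $1$, and $\varphi-\psi$ is an endomorphism of $\FF\otimes N$. So $\varphi$ is a scalar, and $\cS(\xi)$ is local by (F4).

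Case III: $C$ is of type $\widetilde C_{n-1}$. Then $\beta=e_i+e_{i+1}+\dots+e_{i+j}$ with $j\geq1$. Let $Y=Y_i\oplus\dots\oplus Y_{i+j}$. The $K$-form of $\Ext(Y,Y)$ is a space of representations of the oriented $p$-cycle. Let $\xi$ be a uniserial nilpotent representation in it. Then $\cS(\xi)$ is the endomorphism algebra of $\xi$ over $\FF$, which is local.
\end{proof}

\subsection{Arbitrary Cartan matrices}

\begin{thm}\label{thm:general}
Let $C$ be any connected symmetrizable Cartan matrix not of Dynkin type, and let $K$ be uncountable. Then each $r\in\Delta_{PI}\cup\Sigma$ lies in $\Phi_k$ for all large $k$.
\end{thm}

\begin{proof}
We know that $\Delta_{PI}\subseteq\Phi_k$. By Lemma \ref{lem:regular}, each $e\in\cE$ is the rank vector of a regular lattice. So $\cE\subseteq\Phi_k$, and Proposition \ref{prop:exist} (1) applies to every admissible decomposition.
\end{proof}

The inclusion $\Phi_k\subseteq\Delta_{PI}\cup\Sigma$ does not extend to all types.

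\begin{example}\label{ex:B2}
Let $C$ be of type $\widetilde B_2$, with $D=\operatorname{diag}(1,2,1)$ and orientation $1\to2\to3$. Then
\[c(r)=(r_1+2r_2-2r_3,\ r_1+r_2-r_3,\ 2r_2-r_3).\]
So $c$ preserves $r_1-r_3$ and adds this number to $r_2$. Hence $\cR=\{(a,b,a)\mid0\leq a\leq2b\}$, and the elementary vectors are $\alpha_2$, $\delta=(1,1,1)$ and $(2,1,2)$. The only decomposition of $(1,2,1)$ is $\delta+\alpha_2$, and $w(\delta,\alpha_2)=0$. Thus $(1,2,1)\notin\Delta_{PI}\cup\Sigma$. In characteristic zero, however, $(1,2,1)\in\Phi_1$ by \cite[Theorem C]{DLLR}; see also \cite{LS}.
\end{example}

\end{document}
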